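\documentclass[letterpaper]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fn}{\mathfrak{n}}

\title{Lozenge Tiling Local Statistics Beyond the Liquid Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniformly random lozenge tilings of general domains that approximate, after rescaling, a simply-connected region with piecewise smooth boundary. Aggarwal proved that the limit shape determines the local statistics at each point of the liquid region. We find all points at which it does so. They are exactly the points where the limit shape is differentiable and that lie on no \emph{rigid chord}, that is, on no lattice-direction chord of the region along which the boundary data force an extreme slope. This covers frozen facets and arctic boundaries, with no assumption on their regularity or on the rate at which the boundary data converge. Inside a facet we also bound the probability of a defect by the square root of the error in the normalized height function, and we show that this exponent is optimal. The main tool is a decomposition, obtained from total positivity, of the law of one particle given the others in its row.
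\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}

The height function of a random tiling of a large domain is close to a deterministic limit shape $\cH$. Cohn-Kenyon-Propp \cite{CKP}, who proved this for general boundary data, conjectured that $\cH$ also governs the microscopic structure of the tiling. Around a point $\fv$ of the \emph{liquid region}, where each kind of tile has positive density, one should see the extremal Gibbs measure of slope $\nabla \cH(\fv)$. For lozenges this was first verified on particular families of domains \cite{BKMM,Gor,Las,Pet}, and Aggarwal \cite{Agg} then proved it for arbitrary ones.

The liquid region is usually only part of the domain. The remainder includes frozen facets and the arctic curves bounding them. There, microscopic results have relied on special boundaries. Examples are Aztec diamonds \cite{BB,CEP} and lattice polygons, for which one knows the edge statistics \cite{AH,Pet} and, by recent work of Huang \cite{Hua}, the asymptotics of the inverse Kasteleyn matrix (each under nondegeneracy assumptions).

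General boundary data pose a different problem. On a domain of size $N$, the limit shape does not detect changes of size $o(N)$ in the boundary, and such changes can send $o(N)$ paths of foreign lozenges across a facet. These paths miss most vertices, but they need not miss a prescribed one. For instance, take a parallelogram tiled by lozenges of a single type, cut it parallel to a side, and insert one column of lozenges of a second type. The new domain has the same limit shape and only one tiling, and this tiling has a line of defects. So the theorem of \cite{Agg} becomes false if its assumption on the slope is simply deleted.

In this paper we show that such straight chords are the only obstruction at points where the slope exists. Theorem \ref{main} states that $\cH$ determines the local statistics at $\fv$ if and only if $\cH$ is differentiable at $\fv$ and no rigid chord passes through $\fv$. Theorem \ref{rate} gives the optimal rate in a facet. The liquid case of Theorem \ref{main} is the theorem of \cite{Agg}, which we quote and do not reprove.

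The proof in \cite{Agg} uses the uniform ellipticity of the equation for $\cH$, which fails at the points we consider. We instead view the tiling as a family of non-intersecting paths, and fix all but one of the particles in which they meet a given row. The position $x$ of the remaining particle has weight $f(x)g(x)$, where $f$ and $g$ count configurations below and above the row. There are then three tasks.

\begin{enumerate}
\item \emph{Decomposition}: Write $f$ and $g$ as nonnegative combinations of explicit products, which we call atoms. Only the coefficients depend on the domain.
\item \emph{Comparison}: Show that a ray from $\fv$ that is not rigid bounds the logarithmic derivative of $f$ or $g$ on one side. This rules out atoms whose support ends near $\fv$.
\item \emph{Density estimate}: The other atoms give the conditional law of a discrete log-gas with a semiconcave potential. Show that if such a gas has average density $\rho$, then it occupies a given site with probability $O(\rho^{1/2})$.
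\end{enumerate}

Several ingredients come from elsewhere. The atoms are the coefficients of divided differences, and the first task adapts the knot insertion proof of total positivity for B-splines \cite{BD}; see \cite{Ols} for an earlier link between splines and Gelfand-Tsetlin patterns. Monotone comparison with solvable ensembles is used in \cite{Agg,LT}, and the sum $\fD$ below is a signed version of a quantity from \cite{Agg,GP}. Replacing a weight by a polynomial minorant is a classical device for bounding Christoffel functions \cite{Nev}. Rigid segments appear in the regularity theory of De Silva-Savin \cite{DS}.

\subsection{Tilings and Limit Shapes}

The triangular lattice has vertex set $\ZZ^2$ and edges $(z, z+e)$, for $e \in \{(1,0),(0,1),(1,1)\}$. We call these three directions horizontal, vertical, and diagonal. A \emph{domain} is a simply-connected, finite union of faces.\footnote{In \cite{Agg} domains are described as induced subgraphs. The distinction is immaterial for the main theorem there, whose proof begins by restricting the tiling to a disk.} A \emph{height function} is an integer-valued function $H$ on its vertices with $H(z+e) - H(z) \in \{0,1\}$ along each edge. Erasing the horizontal edges with increment $1$, the vertical edges with increment $1$, and the diagonal edges with increment $0$ produces lozenges of types $1$, $2$, and $3$, respectively. In this way the tilings of a tileable domain correspond to the height functions with certain fixed boundary values.

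Let $\cT = \{(s,t) \in \mathbb{R}_{>0}^2 : s + t < 1\}$. Throughout, $\fR \subset \mathbb{R}^2$ is the open region bounded by a piecewise smooth, simple closed curve, and $\mathfrak{h}$ is a function on $\partial \fR$ that has a Lipschitz extension to $\overline{\fR}$ with gradient almost everywhere in $\overline{\cT}$. Among these extensions, the \emph{limit shape} $\cH$ is the unique maximizer of $\int_{\fR} \sigma(\nabla \cH)$, where
\[
\sigma(s,t) = -\frac{1}{\pi} \sum_{p} \int_0^{\pi p} \log (2 \sin z) \, dz,
\]
and $p$ runs over the three densities $s$, $t$, and $1-s-t$.

We use the notion of convergence of domains from \cite{Agg}. Let $R_N$ be tileable domains with boundary height functions $h_N$. Say that $z \in \overline{\fR}$ and $z' \in N^{-1} R_N$ are \emph{$\delta$-close} if they can be joined to a common point by paths of length less than $\delta$ within the respective sets. We call $(R_N)$ an \emph{approximating sequence} if the following holds for each $\delta > 0$ and all large $N$. Each point of either set is $\delta$-close to a point of the other. Moreover, each boundary point of either set is $\delta$-close to a boundary point of the other, in such a way that $|\mathfrak{h}(z) - N^{-1} h_N(Nz')| < \delta$.

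Let $H_N$ be the height function of a uniformly random tiling of $R_N$. The variational principle \cite[Theorem 1.1]{CKP}, in the form given in \cite[Proposition 2.1]{Agg}, states that
\begin{equation}\label{ckp}
D_N = \max_{z \in R_N \cap N\fR \cap \ZZ^2} \big| N^{-1} H_N(z) - \cH(N^{-1} z) \big| \quad \text{tends to $0$ in probability.}
\end{equation}

For $(s,t) \in \cT$, let $\mu_{s,t}$ be the unique translation-invariant, extremal Gibbs measure of slope $(s,t)$ on tilings of the plane \cite{KOS,She}. If $(s,t)$ is a vertex of $\overline{\cT}$, let $\mu_{s,t}$ be the point mass at the \emph{frozen} tiling with height function $sx + ty$, which uses a single type of lozenge.

\subsection{Results}

\begin{definition}
A point $\fv \in \fR$ is \emph{universal} if there is a probability measure $\mu$ on tilings of the plane with the following property. For every approximating sequence $(R_N)$ and all vertices $v_N$ with $N^{-1} v_N \to \fv$, the uniformly random tiling of $R_N$, translated by $-v_N$, converges locally in distribution to $\mu$.
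\end{definition}

\begin{definition}
The three \emph{chords} through $\fv \in \fR$ are the maximal horizontal, vertical, and diagonal segments in $\fR$ that contain $\fv$. Each is the union of two \emph{rays} from $\fv$. A horizontal or vertical segment is \emph{rigid} if $\cH$ is constant on it. A diagonal segment is \emph{rigid} if $\cH(x,y) - x$ is constant on it.
\end{definition}

These functions are monotone along the respective segments. So whether a chord is rigid can be read off from the values of $\mathfrak{h}$ at its two endpoints.

\begin{thm}\label{main}
A point $\fv \in \fR$ is universal if and only if $\cH$ is differentiable at $\fv$ and none of the three chords through $\fv$ is rigid. In that case $\nabla \cH(\fv)$ either lies in $\cT$ or is a vertex of $\overline{\cT}$, and the local limit is $\mu_{\nabla \cH(\fv)}$.
\end{thm}

\begin{rem}
If $\nabla \cH(\fv) \in \cT$, then no chord through $\fv$ is rigid, and we recover \cite[Theorem 1.5]{Agg}. For a hexagon, $\cH$ is differentiable throughout the interior \cite{CLP} and every chord meets the liquid region, so every interior point is universal. For any region with Lipschitz boundary, \cite[Theorem 1.3]{DS} shows that $\cH$ is differentiable at each point from which no rigid ray issues, so all such points are universal.
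\end{rem}

On a rigid chord, every tiling that is striped in the direction of the chord occurs as a local limit (Proposition \ref{stripes}). We do not classify all the possible limits at non-universal points.

\begin{thm}\label{rate}
Suppose that $\cH$ is affine near $\fv$, with slope a vertex of $\overline{\cT}$, and that no chord through $\fv$ is rigid. There is a constant $C = C(\cH, \fv)$ with the following property. Let $(R_N)$ be an approximating sequence, let $N^{-1} v_N \to \fv$, and let $\varepsilon_N \to 0$. Then, for large $N$, the probability $p_N$ that $v_N$ is a vertex of a lozenge not of the frozen type satisfies
\begin{equation}\label{ratebound}
p_N \le C \varepsilon_N^{1/2} + \PP[D_N > \varepsilon_N].
\end{equation}
The exponent is optimal: there is an example in which $\PP[D_N > \varepsilon_N] \le \varepsilon_N$ and $\liminf \varepsilon_N^{-1/2} p_N > 0$.
\end{thm}

\subsection{Outline}

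Section \ref{Preliminaries} collects notation and three elementary lemmas. In Section \ref{Convergence} we state the results that carry out the three tasks above, and deduce both theorems from them. Those results are proven in Sections \ref{Decomposition}, \ref{Comparison}, and \ref{Density}. Section \ref{Examples} contains the constructions showing that the theorems are sharp, and Appendix \ref{Bernstein} proves an inequality for polynomials.

\section{Miscellaneous Preliminaries}\label{Preliminaries}

This section introduces the path ensemble of a tiling and the conditional law of one of its particles. Intervals of sites are always intervals of integers.

\subsection{Non-Intersecting Paths}\label{Paths}

Given a height function $H$, define its \emph{label function} $n(x,y) = x - H(x,y)$. It is nondecreasing in the directions $(1,0)$ and $(1,1)$, and nonincreasing in the direction $(0,1)$. The \emph{site} $(x,y)$ is the horizontal edge from $(x,y)$ to $(x+1,y)$. It carries a \emph{particle} with label $n(x,y)$ if $n(x+1,y) = n(x,y)+1$. Otherwise it is a \emph{hole}, and is covered by a lozenge of type $1$.

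The particles with a given label form a path with steps $(0,1)$ and $(1,1)$, and these paths are disjoint. On a lattice polygon, prescribing the boundary values of $n$ amounts to prescribing where the paths enter and leave.

The symmetries of the lattice permute the three lozenge types and the three directions in all possible ways, and they preserve the notions in Theorem \ref{main}. The four symmetries that send the site $(x,y)$ to
\begin{equation}\label{symmetries}
(x,y), \qquad (-x,-y), \qquad (y-x,y), \qquad (x-y,-y)
\end{equation}
send paths to paths. They send the upward vertical ray to the upward vertical, downward vertical, upward diagonal, and downward diagonal ray, respectively.

\begin{lem}\label{lattice}
Let $Z(\beta)$ be the number of label functions on a lattice polygon with boundary values $\beta$. Then $Z(\beta) Z(\beta') \le Z(\beta \vee \beta') Z(\beta \wedge \beta')$.
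\end{lem}

\begin{proof}
Label functions form a distributive lattice under pointwise maximum and minimum. Any two finite subsets of such a lattice satisfy $|\mathcal{A}| |\mathcal{B}| \le |\mathcal{A} \vee \mathcal{B}| |\mathcal{A} \wedge \mathcal{B}|$, by the Ahlswede-Daykin inequality \cite{AD}.
\end{proof}

\begin{lem}\label{packed}
The number of families of $k$ disjoint paths with $M$ steps, from the positions $0, 1, \ldots, k-1$ to the positions $x_1 < \cdots < x_k$ in $[0, M+k-1]$, is
\[
c_{k,M} \prod_{i < i'} (x_{i'} - x_i) \prod_{i=1}^k \binom{M+k-1}{x_i}, \qquad \text{where $c_{k,M} > 0$.}
\]
\end{lem}

\begin{proof}
By the Lindstr\"om-Gessel-Viennot lemma \cite{GV}, this number is $\det \big[ \binom{M}{x_i - l} \big]$, where $0 \le l < k$. Each $\binom{M}{x-l}$ is $\binom{M+k-1}{x}$ times a polynomial in $x$ of degree $k-1$, which gives the formula. Taking $x_i = i-1$ shows that $c_{k,M} > 0$.
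\end{proof}

\subsection{Moving One Particle}\label{Moving}

Fix an integer $L \ge 2$, set $I = [-3L, 3L]$, and consider a uniformly random tiling of a domain $R$ that contains the sites $I \times \{0\}$ in its interior.

\begin{definition}
A \emph{pinning} is a choice of values of $n$, attained by some tiling, at the following vertices: those of $\partial R$; all vertices $(x,0)$ except those with $-3L < x \le 3L$; and finitely many vertices off the row $\{y=0\}$, called \emph{anchors}. A polygon is \emph{free} if it lies in $R$ and has no anchor in its interior.
\end{definition}

Condition on a pinning, and let $X$ be the set of particles of row $0$ in $I$. Then $j = |X|$ is deterministic. The law of $X$ is $Z^{-1} Z^-(X) Z^+(X)$, where $Z^-(X)$ and $Z^+(X)$ count the ways to complete $n$ below and above row $0$, and $Z$ is a normalization. For $S \subset I$ with $|S| = j-1$ and $x \in I \setminus S$, set
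\[
f(x) = f_S(x) = Z^-\big(S \cup \{x\}\big), \qquad g(x) = g_S(x) = Z^+\big(S \cup \{x\}\big),
\]
and let $f = g = 0$ on $S$. Then
\begin{equation}\label{sumfg}
\PP[x \in X] = Z^{-1} \sum_S f_S(x) g_S(x).
\end{equation}
We write $\overline{S}$ for the union of $S$ with the particles of row $0$ outside $I$.

For a finite set $Y \subset \ZZ$, define
\[
\Pi_Y(x) = \prod_{y \in Y \setminus \{x\}} |x-y|, \qquad b_Y(x) = \frac{\mathbf{1}_{x \in Y}}{\Pi_Y(x)}, \qquad \fD(Y) = \sum_{y \in Y, \, |y| > 6L} \frac{1}{y}.
\]
We call $b_Y$ the \emph{atom} on $Y$.

\begin{lem}\label{far}
There is an absolute constant $C_0$ such that, for all $Y$ and all $x, x' \in I$,
\[
\big| \log \Pi_Y(x') - \log \Pi_Y(x) + (x'-x) \fD(Y) \big| \le C_0 L.
\]
\end{lem}

\begin{proof}
For $|y| > 6L$ we have $\log|x-y| = \log|y| - x/y + O(L^2/y^2)$, and these errors sum to $O(L)$. Suppose that $\Pi_Y(x)$ has $m \le 12L$ further factors. The $i$-th smallest of them lies in $[i/2, 9L]$, so their product lies between $(m/2e)^m$ and $(9L)^m$. Its logarithm is therefore $m \log L + O(L)$. Finally, $m$ changes by at most one when $x$ is replaced by $x'$.
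\end{proof}

\section{Convergence of Local Statistics}\label{Convergence}

Here we prove Theorems \ref{main} and \ref{rate}, given the three propositions of Section \ref{Three} and the examples of Section \ref{Examples}. We fix scales in Section \ref{Scales}. We then treat slopes on a side of $\overline{\cT}$ in Section \ref{Sides}, and slopes at a vertex in Section \ref{Vertices}.

\subsection{Three Estimates}\label{Three}

The first two propositions use the notation of Section \ref{Moving}, and they hold for every $S$.

\begin{prop}\label{decomposition}
Let $T \ge 6L$ be an integer. Suppose that $[-5T,5T] \times [-T,T]$ is free and that row $0$ has at most $T/2$ particles in $[-3T,3T]$. Then, on $I$, each of $f$ and $g$ is a nonnegative linear combination of atoms $b_Y$, where each $Y$ consists of $T+1$ consecutive elements of $[-2T,2T] \setminus \overline{S}$.
\end{prop}

\begin{prop}\label{comparison}
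Let $x < x'$ be elements of $I \setminus S$, and let $u, w \ge 6L$ and $M \ge 2w+1$ be integers.
\begin{enumerate}
\item Suppose that $[-w,w+1] \times [0,M]$ is free, and that $(w+1,M)$ is an anchor with $n(w+1,M) \le n(-w,0)$. Then, with $U = \overline{S} \cap [-w,w]$,
\[
\frac{g(x')}{\Pi_U(x')} \ge \Big( \frac{w}{4M} \Big)^{x'-x} \frac{g(x)}{\Pi_U(x)}.
\]
\item Suppose that $[0,u+1] \times [-u-1,0]$ is free, that $(0,-u-1)$ is an anchor, and that $x \ge 0$. Let $a$ be the value of $n(0,-u-1) - n(0,0)$ when $X = S \cup \{x\}$, and suppose that $0 \le a \le |S \cap [0,x)|$. Let $Y$ be the union of $[0,u] \setminus \overline{S}$ with the $a$ smallest elements of $S \cap [0,x)$. Then
\[
\frac{f(x')}{b_Y(x')} \ge \frac{f(x)}{b_Y(x)}.
\]
\end{enumerate}
\end{prop}

\begin{prop}\label{density}
There is an absolute constant $C$ with the following property. Let $1 \le j \le L$, and let $X$ be any random $j$-element subset of $I$. For each $S \subset I$ with $|S| = j-1$, let
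\[
\psi_S(x) = V_S(x) \, e^{-12x^2/L} \prod_{q \in S \cap [-L,L]} (x-q)^2, \qquad x \in [-L/2, L/2] \cap \ZZ,
\]
where $V_S$ is either zero, or positive and log-convex. If $\psi_S(x) \le \PP[X = S \cup \{x\}]$ for all $S$ and $x$, then $\sum_S \psi_S(0) \le C (j/L)^{1/2}$.
\end{prop}

\subsection{Choice of Scales}\label{Scales}

Until the end of Section \ref{Vertices}, assume that $\cH$ is differentiable at $\fv$, with
\[
\nabla \cH(\fv) = (s,0), \qquad 0 < s \le 1.
\]
By symmetry, this covers every slope in $\partial \cT$. Fix an approximating sequence (one exists, by Section \ref{Rigid}), vertices $v_N$ with $N^{-1} v_N \to \fv$, and numbers $\varepsilon_N \to 0$. Let $E_N = \{D_N \le \varepsilon_N\}$. Call a pinning \emph{typical} if it is attained by a tiling in $E_N$.

Translate the lattice so that $v_N$ is the origin, and define
\[
\fn(x,y) = x - \cH\big(\fv + (x,y)\big) + \cH(\fv) = (1-s)x + o\big(|x|+|y|\big).
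\]
On $E_N$ we have
\begin{equation}\label{nlimit}
n(z) - n(0,0) = N \fn(N^{-1} z) + o(N).
\end{equation}
The error has a deterministic bound, uniformly for $\fv + N^{-1} z$ in compact subsets of $\fR$. We will take
\[
L = \lfloor cN \rfloor, \qquad u = \lfloor \tau N \rfloor, \qquad w = \lfloor \omega N \rfloor, \qquad \text{with $0 < 6c < \tau \le \omega$.}
\]
The small constant $\omega$ is fixed first, then $c$ and $\tau$, and $N$ tends to $\infty$ last.

Let $\fD_0 = \fD(\overline{S} \cap [-w,w])$, and let $\fD_{\pm}(u)$ be the sum of $|y|^{-1}$ over the holes $y$ of row $0$ with $6L < \pm y \le u$. These depend only on the pinning. For typical pinnings, \eqref{nlimit} and summation by parts give $\fD_0 \to d(c)$ as $N \to \infty$, where
\begin{equation}\label{dc}
d(c) = \int_{6c < |x| < \omega} \frac{\partial_x \fn(x,0)}{x} \, dx = \int_{6c}^{\omega} \frac{\fn(x,0) + \fn(-x,0)}{x^2} \, dx + O(1) = o\big( |\log c| \big)
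\end{equation}
as $c \to 0$. Take $\omega$ so small that $|\fn(x,0) - (1-s)x| \le s|x|/2$ for $|x| \le \omega$. Then the same computation gives, for large $N$,
\begin{equation}\label{dplus}
\fD_{\pm}(u) \ge \frac{s}{2} \log \frac{\tau}{6c} - 2.
\end{equation}

Now suppose that the upward vertical ray from $\fv$ is not rigid. Then it contains a point $\fv + (0,\theta)$ with $\fn(0,\theta) < 0$, and so $\fn(\omega,\theta) < \fn(-\omega,0)$ for small $\omega$. Put $M = \lfloor \theta N \rfloor$ and make $(w+1,M)$ an anchor. By \eqref{nlimit}, the first part of Proposition \ref{comparison} applies to all typical pinnings with no anchor inside the rectangle. With Lemma \ref{far}, it yields
\begin{equation}\label{gbound}
g(x') \ge g(x) \exp \Big( -(x'-x) \Big( \fD_0 + \log \frac{4M}{w} \Big) - C_0 L \Big), \qquad \text{for $x < x'$ in $I \setminus S$.}
\end{equation}

\subsection{Slopes on a Side}\label{Sides}

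\begin{prop}\label{side}
If $s < 1$, then the vertical chord through $\fv$ is rigid.
\end{prop}

\begin{proof}
Suppose otherwise. After a rotation by $\pi$, we may assume that the upward ray is not rigid. By \eqref{ckp}, we may choose $\varepsilon_N$ so that $\PP[E_N] \to 1$. We claim that there is a constant $C_1$ such that, for all small $c$ and all $\tau \in (6c, \omega]$,
\begin{equation}\label{balance}
\fn(0,-\tau) < \fn(c,0) \qquad \text{implies} \qquad d(c) \ge \frac{s}{2} \log \frac{\tau}{6c} - C_1.
\end{equation}

Take $C_1 = 2C_0 + \log(4\theta/\omega) + 4$, and suppose that \eqref{balance} fails. Use the anchors $(w+1,M)$ and $(0,-u-1)$. By \eqref{dplus}, typical pinnings satisfy $\fD_+(u) - \fD_0 - \log(4M/w) \ge 2C_0 + 1$ for large $N$.

On $E_N$, by \eqref{nlimit}, the set $X$ has more than $n(0,-u-1) - n(0,0) \ge 0$ elements in $[0,L]$. It also has a hole in $[2L,3L]$, since $s > 0$ and $c$ is small. Let $x$ be its last particle in $[0,L]$, let $x'$ be its first hole in $[2L,3L]$, and let $S = X \setminus \{x\}$. The second part of Proposition \ref{comparison} applies, with $\fD(Y) = \fD_+(u)$. Together with Lemma \ref{far}, \eqref{gbound}, and the bound $x'-x \ge L$, it gives $f(x') g(x') \ge e^L f(x) g(x)$. The map $X \mapsto S \cup \{x'\}$ is at most $(L+1)^2$-to-one. Hence $\PP[E_N] \le (L+1)^2 e^{-L}$, a contradiction. This proves \eqref{balance}.

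We use \eqref{balance} twice. First, if the downward ray were rigid, then $\fn(0,-\omega) = 0 < \fn(c,0)$ for small $c$, and \eqref{balance} with $\tau = \omega$ would contradict \eqref{dc}. So the downward ray is not rigid either.

Second, fix $K > 6$. Then $\fn(0,-Kc) = o(c)$, while $\fn(c,0) = (1-s)c + o(c)$. So \eqref{balance} applies with $\tau = Kc$ for all small $c$. As $K$ is arbitrary, $d(c) \to +\infty$ as $c \to 0$.

Since the downward ray is not rigid, the last conclusion also holds after a rotation by $\pi$. This rotation changes the sign of $d(c)$, and a different choice of $\omega$ only adds a constant to it. Thus also $d(c) \to -\infty$, a contradiction.
\end{proof}

\subsection{Frozen Slopes}\label{Vertices}

\begin{prop}\label{vertex}
Suppose that $s = 1$, and that neither the vertical nor the diagonal chord through $\fv$ is rigid. There is $c_0 = c_0(\cH,\fv) > 0$ such that, for each $c \in (0,c_0)$ and all large $N$,
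\[
\PP\big[ \{0 \in X\} \cap E_N \big] \le C (j_N/L)^{1/2}.
\]
Here $C$ is an absolute constant, and $j_N$ is the largest value of $|X|$ on $E_N$.
\end{prop}

\begin{proof}
On each of the two chords choose a ray that is not rigid. Attach an anchor to it as in Section \ref{Scales}, using the symmetries \eqref{symmetries}. Set $T = 2w$. For small $\omega$ and large $N$, the two parallelograms along these rays are free, and the hypotheses of Proposition \ref{decomposition} hold for all typical pinnings. Here we used \eqref{nlimit} and $\fn(x,0) = o(|x|)$.

Let $A = |\fD_0| + \log(4M/w)$, with the larger of the two values of $M$. By \eqref{dc} and \eqref{dplus}, for small $c$ and large $N$ each typical pinning satisfies
\begin{equation}\label{gap}
j \le L, \qquad \fD_{\pm}(w) \ge A + 2C_0 + 1.
\end{equation}
Condition on such a pinning, with $j \ge 1$. It suffices to show that $\PP[0 \in X] \le C(j/L)^{1/2}$.

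Call a function $h$ on $I \setminus S$ \emph{nearly increasing} if $h(x') \ge e^{-A|x'-x| - C_0 L} h(x)$ whenever $x' > x$, and \emph{nearly decreasing} if this holds whenever $x' < x$. By \eqref{gbound} and its images under \eqref{symmetries}, the vertical and diagonal chords give the following two facts, respectively.
\begin{enumerate}
\item[(a)] Either $g$ is nearly increasing or $f$ is nearly decreasing.
\item[(b)] Either $g$ is nearly decreasing or $f$ is nearly increasing.
\end{enumerate}

Expand $f$ by Proposition \ref{decomposition}. Let $f^{\circ}$ be the sum of the terms with $\min Y < -L$ and $\max Y > L$. Among the terms with $0 \in Y$, let $f^+$ collect those with $\min Y \ge -L$, and let $f^-$ collect those with $\max Y \le L$. Then $f^{\circ} + f^+ + f^- \le f$, with equality at $0$. Define $g^{\circ}$ and $g^{\pm}$ in the same way.

We first discard $f^{\pm}$ and $g^{\pm}$. Assume that $0 \notin S$, and pick $x \in [L,2L] \setminus S$. A set $Y$ occurring in $f^+$ has $\max Y \ge T - L \ge w$. So it contains $x$ and satisfies $\fD(Y) \ge \fD_+(w)$. By Lemma \ref{far} and \eqref{gap},
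\[
f^+(0) \le e^{-Ax - C_0 L - L} f^+(x) \le e^{-Ax - C_0 L - L} f(x).
\]
If $g$ is nearly increasing, it follows that $f^+(0) g(0) \le e^{-L} f(x) g(x)$. If $f$ is nearly decreasing, it follows that $f^+(0) \le e^{-L} f(0)$. So (a) implies $f^+(0) g(0) \le e^{-L} \max_I fg$. Reflecting $I$ and exchanging $f$ with $g$ leaves (a) unchanged, and gives the same bound for $f(0) g^-(0)$. Either operation alone turns (a) into (b), so (b) gives the same bound for $f^-(0) g(0)$ and $f(0) g^+(0)$. Summing over $S$ and using \eqref{sumfg}, we obtain
\begin{equation}\label{good}
\PP[0 \in X] \le \sum_S \psi_S(0) + 4 j e^{-L}, \qquad \text{where $\psi_S = Z^{-1} f_S^{\circ} g_S^{\circ}$.}
\end{equation}

It remains to check that $\psi_S$ has the form required by Proposition \ref{density}. If $Y$ occurs in $f^{\circ}$, then $Y = [y_-,y_+] \setminus \overline{S}$ with $y_- < -L$ and $y_+ > L$. For $|x| \le L/2$ we can therefore write
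\[
b_Y(x) = W_Y(x) \prod_{q \in S \cap [-L,L]} |x-q|, \qquad W_Y(x) = \frac{1}{(x-y_-)! \, (y_+-x)!} \prod_{\substack{q \in \overline{S} \cap [y_-,y_+] \\ |q| > L}} |x-q|.
\]
The second difference of $\log W_Y$ at $x$ is at least
\[
-\frac{1}{x-y_-} - \frac{1}{y_+-x} - \sum_{|q| > L} \frac{2}{(x-q)^2} \ge -\frac{12}{L}.
\]
Thus $e^{6x^2/L} W_Y(x)$ is log-convex, and the same holds for the atoms of $g^{\circ}$. Sums and products of log-convex functions are log-convex, so Proposition \ref{density} applies to $\psi_S$. The claim now follows from \eqref{good}.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{rate}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\cH$ is differentiable at $\fv$ and that no chord through $\fv$ is rigid. If $\nabla \cH(\fv) \in \cT$, then convergence to $\mu_{\nabla \cH(\fv)}$ is \cite[Theorem 1.5]{Agg}. Otherwise $\nabla \cH(\fv)$ is a vertex of $\overline{\cT}$, by Proposition \ref{side}, and we may assume that it is $(1,0)$. Choose $\varepsilon_N$ so that $\PP[E_N] \to 1$. By Proposition \ref{vertex} and \eqref{nlimit},
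\[
\limsup_{N \to \infty} \PP[\text{the site $v_N$ carries a particle}] \le C \Big( \frac{\fn(3c,0) - \fn(-3c,0)}{c} \Big)^{1/2}.
\]
The right side tends to $0$ with $c$. The same applies to $v_N + z$, for each fixed $z \in \ZZ^2$. Hence, with probability tending to $1$, all lozenges within a fixed distance of $v_N$ are of type $1$. This is convergence to $\mu_{1,0}$.

Conversely, let $\fv$ be universal. By Proposition \ref{stripes}, no chord through $\fv$ is rigid. Let $s$ and $t$ be the expected height increments, under the limit $\mu$, along the horizontal and vertical edges from the origin. Fix an approximating sequence and $\eta > 0$. There is $r > 0$ such that, for large $N$, the corresponding expected increments of $H_N$ are within $\eta$ of $s$ and $t$ at all vertices within distance $rN$ of $N\fv$. Indeed, otherwise we could select $v_N$ violating universality. Summing these increments along a horizontal and a vertical segment, and using \eqref{ckp}, gives
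\[
\big| \cH(\fv + z) - \cH(\fv) - (s,t) \cdot z \big| \le 2 \eta |z|, \qquad \text{for $|z| < r$.}
\]
Thus $\cH$ is differentiable at $\fv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Assume that the slope is $(1,0)$, and fix $c < c_0$ so small that $\cH$ is affine within distance $4c$ of $\fv$. Then $j_N \le 2 \varepsilon_N N$ for large $N$. The six faces at $v_N$ have four horizontal edges in total. Applying Proposition \ref{vertex} to each of them gives \eqref{ratebound}. The example is given in Section \ref{Optimal}.
\end{proof}

\section{Decomposition Into Atoms}\label{Decomposition}

This section proves Proposition \ref{decomposition}. We express $f$ through minors of a path matrix, and remove the fixed columns of these minors one at a time.

\subsection{Eliminating a Column}

A matrix is \emph{totally nonnegative} if all of its minors are nonnegative. We use Cryer's criterion (see \cite{Cry} and \cite[Theorem 2.1]{And}): a matrix with linearly independent rows is totally nonnegative as soon as all of its minors with consecutive rows are nonnegative. We write $P_i$ for the $i$-th row of $P$, and $P[A,K]$ for the submatrix with rows $A$ and columns $K$, both in increasing order.

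\begin{lem}\label{eliminate}
Let $P$ be totally nonnegative with linearly independent rows, and let $q$ index a nonzero column. Then $\{i : P_i(q) > 0\}$ is an interval $[\alpha,\beta]$. Define a matrix $P'$ with one row fewer, on the columns $x \ne q$, by
\[
P_i'(x) = \begin{cases} P_i(x), & i < \alpha, \\[1mm] \Big| \dfrac{P_i(x)}{P_i(q)} - \dfrac{P_{i+1}(x)}{P_{i+1}(q)} \Big|, & \alpha \le i < \beta, \\[3mm] P_{i+1}(x), & i \ge \beta. \end{cases}
\]
Then $P'$ is totally nonnegative with linearly independent rows. Moreover, for each set $A$ of rows there are numbers $\lambda_{A'} \ge 0$ such that
\begin{equation}\label{expand}
\det P\big[A, K \cup \{q\}\big] = \sum_{A'} \lambda_{A'} \det P'[A',K], \qquad \text{for all $K \not\ni q$ with $|K| = |A|-1$.}
\end{equation}
\end{lem}

\begin{proof}
Suppose that $P_i(q) = 0 < P_{i'}(q)$. The $2 \times 2$ minors show that $P_i$ vanishes to the right of $q$ if $i < i'$, and to the left of $q$ if $i > i'$. Since no row is zero, the first claim follows.

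Rescale the rows so that $P_i(q) = 1$ for $i \in [\alpha,\beta]$. For $\alpha \le i < \beta$, the $2 \times 2$ minors show that $P_i - P_{i+1}$ is nonnegative to the left of $q$ and nonpositive to its right. So, after negating the columns to the right of $q$, the three kinds of rows of $P'$ become $P_i$, $P_i - P_{i+1}$, and $-P_{i+1}$. These vectors are linearly independent and vanish at $q$, so the rows of $P'$ are independent.

If $A$ misses $[\alpha,\beta]$, then the left side of \eqref{expand} is zero. Otherwise, let $A$ consist of $l$ indices below $\alpha$, indices $a_0 < \cdots < a_m$ in $[\alpha,\beta]$, and $r$ indices above $\beta$. Let $K$ have $k_-$ columns to the left of $q$ and $k_+$ to its right, so that $l+m+r = k_- + k_+$. Replace $P_{a_i}$ by $P_{a_i} - P_{a_{i+1}}$ for each $i < m$, and expand along the column $q$. The resulting sign is $(-1)^{l+m+k_-} = (-1)^{r+k_+}$. We absorb it by negating the last $r$ rows and the last $k_+$ columns. The first $l$ and last $r$ rows are then rows of $P'$, while $P_{a_i} - P_{a_{i+1}}$ has become the sum of $P_a'$ over $a_i \le a < a_{i+1}$. Multilinearity gives \eqref{expand}.

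Finally, consider a minor of $P'$ with rows $[i,i']$. If $i' < \alpha$ or $i \ge \beta$, then it is a minor of $P$. Otherwise, it is the only term in the above expansion for $A = [i,i'+1]$. In both cases it is nonnegative, so Cryer's criterion applies.
\end{proof}

\subsection{Proof of Proposition \ref{decomposition}}

By symmetry it suffices to treat $f$. Consider the trapezoid with vertices $(-3T,0)$, $(3T+1,0)$, $(3T+1,-T)$, and $(-4T,-T)$. Its sites are the $(x,y)$ with $-T \le y \le 0$ and $y - 3T \le x \le 3T$. Paths can enter it only through the bottom, and they leave through the top or through the two sides.

Let $P$ be the matrix counting single paths in the trapezoid, indexed as follows. Its rows are the bottom sites, from left to right. Its columns are the sites $(y-3T,y)$ with $y<0$ from bottom to top, then the top sites from left to right, and then the sites $(3T,y)$ with $y<0$ from top to bottom. By the Lindstr\"om-Gessel-Viennot lemma \cite{GV}, the minors of $P$ count families of disjoint paths, so $P$ is totally nonnegative. Its rows are independent, since the vertical paths from all bottom sites form such a family.

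Fix the values of $n$ at the vertices below row $0$ that are not interior to the trapezoid. They determine a set $A$ of bottom sites and a set $B$ of exits on the sides. The number of ways to fill in the trapezoid is
\begin{equation}\label{minor}
\det P\big[A, B \cup (\overline{S} \cap [-3T,3T]) \cup \{x\}\big].
\end{equation}
Thus $f$ is a sum of functions of $x \in I \setminus S$ of this form, and it suffices to decompose \eqref{minor}.

We first apply Lemma \ref{eliminate} to each column in $\overline{S} \cap [-3T,3T]$ in turn. We claim that, once a set $U$ of them has been eliminated, the rows are indexed in order by the sets $Y$ of $T+1$ consecutive elements of $[-4T,4T] \setminus U$, and have two properties.
\begin{enumerate}
\item On the remaining top columns, row $Y$ is a positive multiple of $b_Y$.
\item If $Y \subset [-3T,3T]$, then row $Y$ vanishes on the side columns.
\end{enumerate}
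For $U = \emptyset$, the bottom site $a$ corresponds to $Y = [a,a+T]$. Both properties hold, since $\binom{T}{x-a} = T! \, b_Y(x)$ and a path from $a$ stays in $[a,a+T)$ before reaching row $0$.

Now eliminate $q$. The rows with $q \notin Y$ are unchanged. Let $Y$ and $Y'$ be successive sets containing $q$, and let $y_- < q < y_+$ be the extreme elements of $Y \cup Y'$. Then $b_Y(x) = (y_+ - x) b_{Y \cup Y'}(x)$ and $b_{Y'}(x) = (x - y_-) b_{Y \cup Y'}(x)$. So the new row is, on the top columns, a positive multiple of
\[
\Big| \frac{y_+ - x}{y_+ - q} - \frac{x - y_-}{q - y_-} \Big| \, b_{Y \cup Y'}(x),
\]
and hence of $|x-q| \, b_{Y \cup Y'}(x) = b_{Y''}(x)$, where $Y'' = (Y \cup Y') \setminus \{q\}$. If $Y''$ lies in $[-3T,3T]$, then so do $Y$ and $Y'$. This proves the claim.

At the end of this process $|U| \le T/2$, so each $Y$ has diameter at most $3T/2$. As $3L \le T/2$, every row that does not vanish on $I \setminus S$ has $Y \subset [-2T,2T]$, and so it vanishes on the side columns.

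Next eliminate the columns in $B$. If one of them is zero when its turn comes, then \eqref{minor} vanishes identically. Otherwise, these eliminations leave the rows just described untouched, and they only create rows that vanish on $I \setminus S$. The only column of \eqref{minor} that now remains is $x$. So repeated use of \eqref{expand} writes \eqref{minor} as a nonnegative combination of the rows, evaluated at $x$, with coefficients independent of $x$. This is the required decomposition. \qed

\section{Comparison With Packed Ensembles}\label{Comparison}

In this section we prove Proposition \ref{comparison}. Let $n_x$ denote the restriction of $n$ to row $0$ when $X = S \cup \{x\}$. Then $n_x - n_{x'}$ is the indicator function of $(x,x']$. In both parts we fix the values of $n$ off the interior of a polygon, in the relevant open half-plane, and prove the inequality for the number of ways to fill in the polygon. Summing over the fixed values then gives it for $g$ or $f$.

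\begin{proof}[Proof of the first part]
Normalize $n(-w,0) = 0$, and let $k = n(w+1,0) \le M$. Let $\beta$ be the values of $n$ on the left, top, and right sides of the rectangle. Define $\beta^*$ to be $0$ on the left side, $k$ on the right side, and $\max\{0, z+k-w-1\}$ at the top vertex $(z,M)$. The monotonicity of $n$ and the hypothesis $n(w+1,M) \le 0$ give $\beta \le \beta^*$. By Lemma \ref{lattice},
\[
Z(n_x,\beta) \, Z(n_{x'},\beta^*) \le Z(n_x,\beta^*) \, Z(n_{x'},\beta).
\]
Now $Z(n_x,\beta^*)$ counts families of $k$ paths that end at the consecutive positions $w-k+1, \ldots, w$. By Lemma \ref{packed}, rotated by $\pi$, it is a positive constant times $\Pi_U(x) \binom{M+k-1}{w-x}$. For $z \in I$,
\[
\binom{M+k-1}{w-z-1} \Big/ \binom{M+k-1}{w-z} = \frac{w-z}{M+k-w+z} \ge \frac{w}{4M},
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of the second part]
Normalize $n(0,0) = 0$. Set $S' = [0,u] \setminus Y$, $k = |S'|+1$, and $m = |Y|-1$. Then $1 \le m \le u$, $k+m = u+1$, and $n(u+1,0) = a+k$. Consider the trapezoid with vertices $(0,0)$, $(u+1,0)$, $(k,-m)$, and $(0,-m)$. Let $\beta$ be the values of $n$ on its boundary below row $0$. Define $\beta^*$ to be $a$ on the left side, $a+z$ at the bottom vertex $(z,-m)$, and $a+k$ on the diagonal right side. Since $n(0,-u-1) = a$, monotonicity again gives $\beta \le \beta^*$.

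Put $n_x^* = \max\{n_x, a\}$. The hypothesis $a \le |S \cap [0,x)|$ implies that $n_{x'} \ge a$ on $(x,x']$. Hence $n_x \vee n_{x'}^* = n_x^*$ and $n_x \wedge n_{x'}^* = n_{x'}$. By Lemma \ref{lattice},
\[
Z(n_x,\beta) \, Z(n_{x'}^*,\beta^*) \le Z(n_x^*,\beta^*) \, Z(n_{x'},\beta).
\]
Here $Z(n_x^*,\beta^*)$ counts families of paths with $m$ steps from $0, \ldots, k-1$ to $S' \cup \{x\}$. By Lemma \ref{packed}, it is a positive constant times $\binom{u}{x} \prod_{q \in S'} |x-q| = u! \, b_Y(x)$. The claim follows.
\end{proof}

\section{The Density Estimate}\label{Density}

This section proves Proposition \ref{density}, using the following discrete form of Bernstein's inequality. Its proof is in Appendix \ref{Bernstein}.

\begin{lem}\label{bernstein}
Let $D \ge 1$ and $\ell \ge 100D$ be integers. If a real polynomial $Q$ of degree at most $D$ satisfies $|Q| \le 1$ at the integers of $[-\ell,\ell]$, then $|Q(1) - Q(0)| \le 25D/\ell$.
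\end{lem}

\begin{proof}[Proof of Proposition \ref{density}]
Let $\varrho(x) = \sum_S \psi_S(x)$. Since $\varrho(x) \le \PP[x \in X] \le 1$, we may assume that $j/L$ is smaller than any given absolute constant. Set
\[
\ell = 2 \Big\lfloor \frac{(jL)^{1/2}}{8} \Big\rfloor, \qquad r = \Big\lfloor \frac{\ell}{400j} \Big\rfloor.
\]
Then $12/L \le j/\ell^2$ and $\ell \ge 800j$, and both $r$ and $L/\ell$ are comparable to $(L/j)^{1/2}$.

Equip the polynomials of degree at most $4j$ with the maximum norm on the integers of $[-\ell,\ell]$. For $0 \le y < r$, apply Lemma \ref{bernstein} on the interval of radius $\ell/2$ about $y$. It shows that the functional $Q \mapsto Q(y+1) - Q(y)$ has norm at most $200j/\ell$. By the Hahn-Banach theorem, this functional equals $\sum_{|z| \le \ell} \kappa_y(z) Q(z)$ for some $\kappa_y$ with $\sum_z |\kappa_y(z)| \le 200j/\ell$. So $\kappa = \sum_{0 \le y < r} |\kappa_y|$ has total mass at most $1/2$, and every such polynomial satisfies
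\begin{equation}\label{linear}
|Q(0)| \le \min_{1 \le z \le r} |Q(z)| + \sum_{|z| \le \ell} \kappa(z) |Q(z)|.
\end{equation}
The weight $\kappa$ does not depend on $Q$, which will allow us to sum over $S$.

Fix $S$, and fix $x \notin S$ with $|x| \le L/2 - \ell$. Define
\[
Q(z) = \Big( 1 - \frac{z^2}{\ell^2} \Big)^j \prod_{q \in S \cap [-L,L]} \Big( 1 - \frac{z^2}{(x-q)^2} \Big).
\]
For $|z| \le \ell$ we have $V_S(x)^2 \le V_S(x+z) V_S(x-z)$ and $(1 - z^2/\ell^2)^j \le e^{-12z^2/L}$. Therefore
\[
\psi_S(x) |Q(z)| \le \big( \psi_S(x+z) \psi_S(x-z) \big)^{1/2} \le \frac{\psi_S(x+z) + \psi_S(x-z)}{2}.
\]
Moreover $Q(0) = 1$, and the minimum in \eqref{linear} is zero if $S$ meets $[x-r,x+r]$. Multiplying \eqref{linear} by $\psi_S(x)$, we obtain
\[
\psi_S(x) \le \frac{\mathbf{1}_{S \cap [x-r,x+r] = \emptyset}}{2r} \sum_{|z| \le r} \psi_S(x+z) + \sum_{|z| \le \ell} \kappa(z) \frac{\psi_S(x+z) + \psi_S(x-z)}{2}.
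\]
This also holds for $x \in S$, where the left side vanishes.

The events $\{X = S \cup \{x+z\}\}$, with $S \cap [x-r,x+r] = \emptyset$ and $|z| \le r$, are pairwise disjoint. So summing over $S$ yields
\[
\varrho(x) \le \frac{1}{2r} + \frac{1}{2} \max_{|z| \le \ell} \varrho(x+z).
\]
Starting from $x = 0$, we can iterate this $\lfloor L/2\ell \rfloor$ times. Hence $\varrho(0) \le r^{-1} + 2^{-\lfloor L/2\ell \rfloor} \le C(j/L)^{1/2}$.
\end{proof}

\section{Two Constructions}\label{Examples}

We now show that no point of a rigid chord is universal, and that the exponent in Theorem \ref{rate} is optimal.

\subsection{Rigid Chords}\label{Rigid}

By symmetry it suffices to consider vertical chords.

\begin{prop}\label{stripes}
Suppose that the vertical chord through $\fv$ is rigid. Let $\chi : \ZZ \to \ZZ$ have increments in $\{0,1\}$, with $\chi(0) = 0$. Then there are an approximating sequence and vertices $v_N$, with $N^{-1} v_N \to \fv$, for which the local limit is the deterministic tiling with height function $(x,y) \mapsto \chi(x)$.
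\end{prop}

\begin{proof}
Up to rounding errors of order $N^{-1}$, we may assume that $\fv = (0,0)$ and $\cH(\fv) = 0$. Take $v_N = (0,0)$, extend $\chi$ linearly, and set $m = \lfloor N^{1/2} \rfloor$. Let $U_N$ be the set of points at distance more than $2m$ from the complement of $N\fR$. The rescaled chord $\gamma$ cuts $N\fR$ into a left and a right part.

For $z = (x,y) \in U_N$, put $\phi(z) = x$ if $z$ lies in the strip $\{|x| \le m, \ (0,y) \in \gamma\}$. At the other points, put $\phi(z) = -m$ in the left part and $\phi(z) = m$ in the right part. The two ends of the strip lie outside $U_N$, so $\phi$ is continuous. Define
\[
F(z) = N \cH\Big( \frac{x - \phi(z)}{N}, \frac{y}{N} \Big) + \chi\big(\phi(z)\big).
\]
As the chord is rigid, $F(z) = \chi(x)$ in the strip. Elsewhere $F$ is locally a translate of $N\cH(\cdot/N)$, plus a constant. Hence $\nabla F \in \overline{\cT}$ almost everywhere, and $\lfloor F \rfloor$ is a height function on the faces in $U_N$.

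Among its lozenges contained in $U_N$, let $R_N$ be the edge-connected component at the origin. It is simply-connected, because the complement of $U_N$ is connected. The sets $N^{-1} R_N$ lie in $\fR$ and eventually contain each of its compact subsets, and $F = N\cH(\cdot/N) + O(m)$. So $(R_N)$ is an approximating sequence. (With $\phi = 0$, this construction gives an approximating sequence for any $\fR$ and $\mathfrak{h}$.)

For an integer $|x| \le m$, the maximal vertical segment in $R_N$ through $(x,0)$ stays in the strip. So the boundary height equals $\chi(x)$ at both of its ends. By monotonicity, every tiling of $R_N$ has height $\chi(x)$ along the whole segment.
\end{proof}

\subsection{Optimality of the Exponent}\label{Optimal}

Let $\fR$ be the hexagon with vertices $(0,0)$, $(1,0)$, $(2,1)$, $(2,2)$, $(1,2)$, and $(0,1)$. The limit shape of any hexagon is liquid inside the inscribed ellipse and frozen outside it \cite{CLP}. Fix $\theta > 0$ so small that the parallelogram $\mathfrak{P}$ with vertices $(0,1-\theta)$, $(\theta,1)$, $(\theta,1+\theta)$, and $(0,1)$ misses the closed ellipse. Then $\mathfrak{P}$ lies in a facet of type $1$, and its center $\fv$ satisfies the hypotheses of Theorem \ref{rate}.

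For small $\delta > 0$, consider the thin hexagon $\mathfrak{P}_{\delta} = \mathfrak{P} + [-\delta,0] \times \{0\}$. Tile $N(\fR \cup \mathfrak{P}_{\delta})$, with side lengths rounded to integers. A tiling of this domain is a pair of path families, one for each hexagon, that avoid each other. So its entropy is at most the sum of the entropies of the two hexagons. Adding the two limiting label functions attains this sum, since the one for $\fR$ is constant on the overlap. The sum of these functions therefore gives the limit shape, which differs from $\cH$ by at most $\delta$.

It follows from \eqref{ckp} that, with high probability, all but $o(N)$ of the $\delta N$ additional paths cross the row $\{y = N\}$ inside the rescaled ellipse inscribed in $\mathfrak{P}_{\delta}$. This ellipse meets the row in a segment of length $(\delta^2 + 2\delta\theta)^{1/2} N$. So some site of that segment carries a particle with probability at least
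\[
\Big( \frac{\delta}{\delta + 2\theta} \Big)^{1/2} - o(1).
\]
Now let $\delta = \delta_N$ tend to $0$ sufficiently slowly, take $v_N$ at such a site, and set $\varepsilon_N = 2\delta_N$. The domains then form an approximating sequence for $\fR$, with $N^{-1} v_N \to \fv$, $\PP[D_N > \varepsilon_N] \le \varepsilon_N$, and $\liminf \varepsilon_N^{-1/2} p_N > 0$.

\appendix

\section{Proof of Lemma \ref{bernstein}}\label{Bernstein}

Let $F(z) = Q(z)(1 - z^2/\ell^2)^D$, and let $m$ be the maximum of $|F|$ on the real interval $[-\ell,\ell]$. On $[-\ell/2,\ell/2]$ we have $|Q| \le (4/3)^D m$. By the extremal growth of Chebyshev polynomials, $|Q| \le (16/3)^D m$ on $[-\ell,\ell]$. Since $1 - 0.95^2 < 3/16$, the maximum $m$ is attained at a point with $|z| \le 0.95\ell$.

On that range, the classical Bernstein inequality gives
\[
|F'(z)| \le \frac{3Dm}{(\ell^2 - z^2)^{1/2}} \le \frac{10Dm}{\ell}.
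\]
Comparing the maximum with the value at the next integer toward $0$ gives $m \le 1 + 10Dm/\ell$, and so $m \le 2$. Therefore
\[
|Q(1) - Q(0)| \le |F(1) - F(0)| + |Q(1) - F(1)| \le \frac{20D}{\ell} + \frac{D}{\ell^2} \le \frac{25D}{\ell},
\]
which proves the lemma. \qed

\end{document}
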